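\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}

\begin{document}

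\title[Exceptional collections on toric surfaces]{Mutations of exceptional collections on toric surfaces via pseudoholomorphic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bondal--Polishchuk transitivity conjecture for every smooth projective toric surface whose boundary contains two adjacent nef chains: any two full exceptional collections are related by mutations and shifts. This covers all toric surfaces of Picard rank at most five and the minimal resolutions of all weighted projective planes $\bP(1,u,v)$. A full exceptional collection determines a genus one Lefschetz fibration on $T^*T^2$, and we compare two such fibrations by deforming their fibers as pseudoholomorphic curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}
Let $X$ be a smooth complex projective variety, with bounded derived category $D^b(X)$. A sequence $\bE=(E_1,\dots,E_n)$ of objects is a \emph{full exceptional collection} if
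\begin{itemize}
\item[(i)] $\Hom^\bullet(E_i,E_i)=\bC$ for all $i$,
\item[(ii)] $\Hom^\bullet(E_j,E_i)=0$ for all $i<j$,
\item[(iii)] the $E_i$ generate $D^b(X)$.
\end{itemize}
A \emph{mutation} replaces an adjacent pair $(E,E')$ by $(L_EE',E)$, where $L_EE'$ is the cone of the evaluation map $\Hom^\bullet(E,E')\otimes E\to E'$. Mutations and their inverses define an action of the braid group on full exceptional collections. Bondal and Polishchuk conjectured that this action is transitive up to shifts of the individual objects \cite[Conjecture 2.2]{BP}.

The conjecture fails for general triangulated categories by work of Chang--Haiden--Schroll \cite{CHS}, and Nordskova \cite{Nor} recently found a counterexample which is a smooth projective threefold. It is open for surfaces. Kuleshov--Orlov \cite{KO} proved it for del Pezzo surfaces, and Ishii--Okawa--Uehara \cite{IOU} for the Hirzebruch surface $\bF_2$. As far as we know, there is no proof in the literature for any surface whose anticanonical divisor is not nef.

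Let now $X$ be a smooth projective toric surface. Its toric boundary $D$ is a cycle of $n$ rational curves, and $n$ is also the length of every full exceptional collection. By a \emph{chain} we mean a reduced sum of fewer than $n$ consecutive components of $D$. We consider the following condition:
\begin{equation}\tag{N}\label{N}
\text{$D$ contains two nef chains which meet and have no common component.}
\end{equation}
For example, \eqref{N} holds if two adjacent components of $D$ have non-negative self-intersection. Nothing is required of the rest of the boundary. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $X$ be a smooth projective toric surface satisfying \eqref{N}. Then any two full exceptional collections in $D^b(X)$ are related by mutations and shifts.
\end{theorem}

The objects in Theorem \ref{thm_main} are arbitrary complexes, and no autoequivalence of $D^b(X)$ is needed in addition to mutations and shifts.

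\begin{cor}\label{cor_main}
The Bondal--Polishchuk conjecture holds for:
\begin{itemize}
\item[(i)] every smooth projective toric surface of Picard rank at most five, in particular every Hirzebruch surface;
\item[(ii)] every smooth projective toric surface whose fan has the rays through $(1,0)$ and $(0,1)$, and all its other rays in $\bR_{\leq0}^2$;
\item[(iii)] the minimal resolution of $\bP(1,u,v)$, for all coprime $u,v\geq1$.
\end{itemize}
\end{cor}

Every cyclic quotient surface singularity occurs on some $\bP(1,u,v)$. Thus the surfaces in (iii) have unbounded Picard rank, and every Hirzebruch--Jung chain appears on one of them. We do not prove the conjecture for toric surfaces violating \eqref{N}; Remark \ref{rem_limit} explains where the condition enters.

\subsection{Structure of the proof}
We make no attempt to classify exceptional objects on $X$. Instead, we restrict them to $D$, where they become spherical. By Opper \cite{Opp}, a spherical object on $D$ determines a simple closed curve on a torus with $n$ punctures. In \S\ref{sec_curves}, we use this to attach to $\bE$ a factorization of a fixed mapping class into $n$ Dehn twists. Mutations become Hurwitz moves, and the problem is reduced to showing that all these factorizations are Hurwitz equivalent.

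A factorization defines a Lefschetz fibration over $\bC$. For a standard collection of line bundles, the total space is $T^*T^2$ by Hacking--Keating \cite{HK}. For any other collection, it is an exact filling of the same contact three-torus. In \S\ref{sec_fibrations}, we deduce from Wendl's classification of these fillings \cite{Wen} that the two total spaces are symplectomorphic, by a map which is the identity at infinity. We then have two fibrations on one symplectic manifold, holomorphic for tame almost complex structures $J_0$ and $J_1$.

The core of the proof is \S\ref{sec_tori}, where we follow the fibers along a path from $J_0$ to $J_1$. After their punctures are filled in, the fibers are tori of index zero, and they do not survive a perturbation. To repair this, we compactify the section through one puncture to a sphere $S$ with $S^2=-1$, and contract it. The fibers become tori of self-intersection one, for which transversality is automatic. However, only a neighborhood of $S$ is compactified, so the deformed tori could escape to infinity. Proposition \ref{prop_confine} shows that they do not: the two chains in \eqref{N} provide two other sections which act as barriers. The tori are therefore parametrized by a disc at all times, and this gives the Hurwitz equivalence. Theorem \ref{thm_main} and Corollary \ref{cor_main} are deduced in \S\ref{sec_final}.

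\subsection{Related works}

\subsubsection{Transitivity theorems}
The proofs in \cite{KO} and \cite{IOU} begin with a description of all exceptional objects. These are shifted sheaves on a del Pezzo surface, and on $\bF_2$ they become shifted vector bundles after spherical twists. We know of no such description in the presence of curves of self-intersection at most $-3$. Our proof uses neither result, and recovers both for $\bF_2$ and for toric del Pezzo surfaces.

\subsubsection{Numerical exceptional collections}
Mutations of exceptional bases of the numerical Grothendieck group of a surface were studied by Perling \cite{Per} and Krah \cite{Kra}. Harder--Thompson \cite{HT} related such bases to genus one Lefschetz fibrations over a disc, that is, to factorizations in $SL(2,\bZ)$. This is what remains of our factorizations when the punctures are forgotten. We have to keep the punctures, because an exceptional object is not determined by its numerical class.

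\subsubsection{Lefschetz fibrations and holomorphic curves}
For fibers of genus zero, a Lefschetz fibration with given boundary open book is determined by the underlying symplectic filling, by Wendl \cite{Wen} and Lisi--Van Horn-Morris--Wendl \cite{LVW}. Theorem \ref{thm_hurwitz} is a genus one counterpart for a particular family of monodromies. Following genus one curves through nodal degenerations by automatic transversality is the method used by Sikorav \cite{Sik} for symplectic cubics in $\bP^2$, and we rely on his gluing theorem. What we add is the partial compactification and the barrier argument.

\section{Exceptional collections and curves on a punctured torus}\label{sec_curves}

In this section, we express \eqref{N} numerically, and then translate full exceptional collections into factorizations in a mapping class group.

\subsection{Toric surfaces and nef chains}
Let $X$ be a smooth projective toric surface, with boundary components $D_j$ indexed cyclically by $j\in\bZ/n\bZ$. Put
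\[
d_j:=-K_X\cdot D_j=D_j^2+2,\qquad k:=K_X^2=d_1+\dots+d_n=12-n .
\]
Define integers $s_j$ for $j\in\bZ$ by $s_0=0$ and $s_j-s_{j-1}=d_j$. Then $s_{j+n}=s_j+k$.

\begin{lemma}\label{lem_chains}
If $X$ satisfies \eqref{N}, the components can be labeled so that, for some $a,b\geq1$ with $a+b\leq n$,
\begin{equation}\label{eq_window}
s_{-b}\leq\dots\leq s_{-1}<0<s_1\leq\dots\leq s_a,\qquad s_{-b}\leq-2,\qquad s_a\geq2 .
\end{equation}
\end{lemma}

\begin{proof}
Label the two chains $C=D_1+\dots+D_a$ and $D_0+D_{-1}+\dots+D_{1-b}$. If $a=1$, then $C$ being nef means that $d_1\geq2$. If $a\geq2$, then $C\cdot D_j$ equals $d_j-1$ for $j=1,a$, and equals $d_j$ for $1<j<a$. So $d_1,d_a\geq1$ and $d_j\geq0$ for $1<j<a$. The second chain is treated in the same way.
\end{proof}

Condition \eqref{N} is not assumed again until \S\ref{sec_tori}. Our reference point is the full exceptional collection
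\[
\bL:=\big(\cO_X,\ \cO_X(D_1),\ \dots,\ \cO_X(D_1+\dots+D_{n-1})\big),
\]
which exists on every smooth projective toric surface; see \cite{HP,HK}.

\subsection{Spherical objects and Dehn twists}
Let $\Sigma=\bR^2/\bZ^2$, oriented by $dx\wedge dy$. Let $\Sigma^\circ$ be the complement of the $n$ points $q_j=(j/n,0)$, and let $\PMod(\Sigma^\circ)$ be its pure mapping class group. We write $\tau_\gamma$ for the right-handed Dehn twist along a curve $\gamma$. The twists along
\[
\ell:=\{y=1/2\}\qquad\text{and}\qquad m_j:=\{x=(2j-1)/2n\}
\]
generate $\PMod(\Sigma^\circ)$. This group acts transitively on isotopy classes of non-separating simple closed curves, and $\tau_\gamma$ determines the isotopy class of $\gamma$ \cite{FM}.

A perfect complex $G$ on $D$ is \emph{spherical} if $\Hom^\bullet(G,G)=\bC\oplus\bC[-1]$. It defines an autoequivalence $T_G$ of $D^b(D)$, which sends $G'$ to the cone of $\Hom^\bullet(G,G')\otimes G\to G'$ \cite{ST}. We use the following form of mirror symmetry for $D$; see also \cite{LP}.

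\begin{theorem}[Opper {\cite[Theorems A, B, D and their proofs]{Opp}}]\label{thm_opper}
One can assign to each spherical object $G$ on $D$ an isotopy class $\gamma(G)$ of non-separating simple closed curves in $\Sigma^\circ$, and there is a homomorphism $\Upsilon$ from the group of autoequivalences of $D^b(D)$ to the mapping class group of $\Sigma^\circ$, such that:
\begin{itemize}
\item[(i)] $\gamma(\Phi G)=\Upsilon(\Phi)\gamma(G)$, $\Upsilon(T_G)=\tau_{\gamma(G)}$, and $\Upsilon([1])=1$;
\item[(ii)] $\gamma(\cO_p)=m_j$ if $p\in D_j$ is a smooth point of $D$;
\item[(iii)] $\gamma(G)=\ell$ if and only if $G$ is a shift of a line bundle of degree zero on every $D_j$.
\end{itemize}
\end{theorem}

For a smooth point $p$, the twist $T_{\cO_p}$ is the tensor product with $\cO_D(p)$. Hence, for every line bundle $L$ on $D$,
\begin{equation}\label{eq_tensor}
\Upsilon(-\otimes L)=\prod_j\tau_{m_j}^{\deg(L|_{D_j})} .
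\end{equation}

Orient the curves so that $\tau_{m_j}[\ell]=[\ell]+[m_j]$ in $H_1(\Sigma^\circ;\bZ)$. Then $\tau_\ell[m_j]=[m_j]-[\ell]$. For a perfect complex $G$ on $D$, put
\[
h(G):=\operatorname{rk}(G)[\ell]+\sum_j\deg(G|_{D_j})[m_j].
\]
Here and below, restrictions are derived.

\begin{lemma}\label{lem_homology}
If $G$ is spherical, then $[\gamma(G)]=\pm h(G)$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $\chi(G)=\sum_j\deg(G|_{D_j})$. It follows that $h$ intertwines $T_{\cO_D}$ with $\tau_\ell$, and $T_{\cO_p}$ with $\tau_{m_j}$ for $p\in D_j$. Applying these twists and their inverses, we reduce to the case $\gamma(G)=\ell$, which follows from Theorem \ref{thm_opper}(iii).
\end{proof}

\subsection{The factorization of a full exceptional collection}
Since $\cO_X(-D)=\omega_X$, Serre duality gives, for all $E,E'\in D^b(X)$, an exact triangle
\begin{equation}\label{eq_restrict}
\Hom_X^\bullet(E',E)^*[-2]\longrightarrow\Hom_X^\bullet(E,E')\longrightarrow\Hom_D^\bullet(E|_D,E'|_D).
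\end{equation}
In particular, $E|_D$ is spherical when $E$ is exceptional. We write $\gamma(E):=\gamma(E|_D)$, and $\gamma(\bE):=(\gamma(E_1),\dots,\gamma(E_n))$.

A \emph{Hurwitz move} on a tuple of curves replaces an adjacent pair $(\gamma,\gamma')$ by $(\tau_\gamma\gamma',\gamma)$. Two tuples are \emph{Hurwitz equivalent} if they are related by such moves and their inverses. Set
\[
\varphi:=\prod_j\tau_{m_j}^{-d_j}\in\PMod(\Sigma^\circ).
\]

\begin{definition}
An $n$-tuple $(\gamma_1,\dots,\gamma_n)$ of non-separating simple closed curves is \emph{admissible} if $\tau_{\gamma_1}\cdots\tau_{\gamma_n}=\varphi$ and the classes $[\gamma_i]$ span the same subgroup of $H_1(\Sigma^\circ;\bZ)$ as those of $\gamma(\bL)$.
\end{definition}

\begin{prop}\label{prop_admissible}
For every full exceptional collection $\bE$ on $X$, the tuple $\gamma(\bE)$ is admissible. A mutation of $\bE$ induces the corresponding Hurwitz move on $\gamma(\bE)$.
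\end{prop}

\begin{proof}
For an exceptional pair $(E,E')$, the second arrow in \eqref{eq_restrict} is an isomorphism. Therefore $(L_EE')|_D\simeq T_{E|_D}(E'|_D)$, which gives the last statement.

Restriction $D^b(X)\to D^b(D)$ is a spherical functor. Its cotwist is a shift of the Serre functor of $X$, and its twist is $-\otimes\cO_D(-D)[2]$. By \cite[Theorem 11]{AA}, the twist of such a functor is the composition of the twists of its restrictions to the pieces of any semiorthogonal decomposition. Thus
\[
T_{E_1|_D}\circ\dots\circ T_{E_n|_D}\simeq-\otimes\cO_D(-D)[2].
\]
Applying $\Upsilon$ and using \eqref{eq_tensor}, we find that the product of the Dehn twists is $\varphi$.

Finally, the classes $[E_i]$ form a basis of $K_0(X)$. By Lemma \ref{lem_homology}, the span of the $[\gamma(E_i)]$ is the image of $K_0(X)$ under $E\mapsto h(E|_D)$. This image is independent of $\bE$.
\end{proof}

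\begin{lemma}\label{lem_line}
Let $E$ be an exceptional object and $L$ a line bundle on $X$. If $\gamma(E)=\gamma(L)$, then $E$ is a shift of $L$.
\end{lemma}

\begin{proof}
After tensoring with $L^{-1}$ and shifting, we may assume by Theorem \ref{thm_opper} that $L=\cO_X$ and that $E|_D$ is a line bundle of degree zero on every $D_j$. An exceptional object is an isolated point of the moduli space of simple complexes \cite{Ina}. So the isomorphism class of $E$ is fixed by the torus acting on $X$.

The set of points where the derived fiber of $E$ has total dimension greater than one is therefore closed and torus invariant. It does not meet $D$, so it contains no fixed point, and hence it is empty. As $E$ has rank one, it follows that $E$ is a line bundle. It has degree zero on every $D_j$, so it is trivial.
\end{proof}

\section{Lefschetz fibrations on $T^*T^2$}\label{sec_fibrations}

In this section, we fix an admissible tuple $\gamma'$ and compare it with $\gamma:=\gamma(\bL)$. The outcome is Proposition \ref{prop_symplecto}, which identifies the total spaces of the two associated Lefschetz fibrations relative to infinity.

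\subsection{Liouville structures}
Let $P\subset\Sigma$ be the complement of small open discs around the $q_j$. Let $\Mod(P)$ be its mapping class group relative to the boundary, and let $\partial_j$ be the boundary circle around $q_j$.

\begin{lemma}\label{lem_bordered}
We have $\tau_{\gamma_1}\cdots\tau_{\gamma_n}=\tau_{\gamma'_1}\cdots\tau_{\gamma'_n}$ in $\Mod(P)$.
\end{lemma}

\begin{proof}
The two products agree in $\PMod(\Sigma^\circ)$, so they differ by $\prod_j\tau_{\partial_j}^{e_j}$ for some integers $e_j$. Cap all boundary circles except $\partial_j$ with discs. The mapping class group of a one-holed torus has abelianization $\bZ$, in which a non-separating twist maps to $1$ and the boundary twist maps to $12$ \cite{FM}. Hence $n=n+12e_j$.
\end{proof}

Let $\pi:M\to\bC$ be the Lefschetz fibration with fiber $\Sigma^\circ$ over $1$, with critical values in the open unit disc, and with vanishing cycles $\gamma$. Its anticlockwise monodromy is the product in Lemma \ref{lem_bordered}. The ends of the fibers form a trivial subbundle $\bC\times(\Sigma^\circ\setminus P)$. Let $M_c$ be the compact part of $M$ which lies over the closed unit disc and outside this subbundle. Define $\pi':M'\to\bC$ and $M'_c$ in the same way from $\gamma'$.

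By Lemma \ref{lem_bordered}, we can identify a neighborhood of $\overline{M\setminus M_c}$ with a neighborhood of $\overline{M'\setminus M'_c}$, compatibly with the projections, the trivial subbundles, and the fibers over $1$. We fix this identification, and call it the identity at infinity.

We recall the Thurston--Gompf construction in this setting; see \cite{Gom,LVW}. Give each end of $\Sigma^\circ$ cylindrical coordinates $(\sigma,\phi)\in[0,\infty)\times\bR/2\pi\bZ$. Since the vanishing cycles are non-separating, there is a one-form $\lambda$ on $M$ such that:
\begin{itemize}
\item[(i)] $d\lambda$ is positive on the fibers, and tames the complex structure of a Lefschetz chart at each critical point;
\item[(ii)] $\lambda=e^\sigma d\phi$ on $\bC\times(\Sigma^\circ\setminus P)$;
\item[(iii)] over $|z|\geq1$, the form $\lambda$ is pulled back from $\pi^{-1}(S^1)$ by a radial trivialization.
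\end{itemize}
Choose an almost complex structure $J$ which makes $\pi$ holomorphic, induces the given orientation on the fibers, and is standard in the Lefschetz charts. We require $J$ to be the product structure on $\bC\times(\Sigma^\circ\setminus P)$, with holomorphic fiber coordinate $w=e^{-\sigma-i\phi}$. Over $|z|\geq1$, we require it to preserve the kernel of $d\lambda$.

These data can be patched over the base. So we can choose $\lambda'$ and $J'$ on $M'$ which agree with $\lambda$ and $J$ on a neighborhood of $\overline{M\setminus M_c}$. For a large constant $K$, set
\[
\Lambda:=\lambda+\tfrac K2\,\pi^*(|z|^2\,d\arg z),
\]
and define $\Lambda'$ in the same way, with the same $K$. Then $d\Lambda$ tames $J$. This holds outside $M_c$ for every $K>0$, and on $M_c$ for large $K$ by compactness.

On $\bC\times(\Sigma^\circ\setminus P)$, the Liouville field of $\Lambda$ is $\partial_\sigma+\frac12|z|\partial_{|z|}$. Over $|z|\geq1$, the derivative of $|z|$ along this field is $|z|/2+\lambda(\xi)/(K|z|)$, where $\xi$ is the lift of $\partial_{\arg z}$ to $\ker d\lambda$. The function $\lambda(\xi)$ is bounded, so the derivative has a positive lower bound for large $K$. Therefore $(M,\Lambda)$ is the completion of a Liouville domain $W$, obtained by rounding the corners of $M_c$. Likewise, $(M',\Lambda')$ is the completion of a domain $W'$. The identity at infinity identifies their contact boundaries and their cylindrical ends.

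\subsection{Comparison of the total spaces}
Let $Y=T^2\times S^1$ be the unit cotangent bundle of $T^2$, with its standard cooriented contact structure. We need three known results.

\begin{theorem}\label{thm_inputs}\leavevmode
\begin{itemize}
\item[(i)] \textup{(Hacking--Keating \cite[Proposition 5.2]{HK}.)} The Lefschetz fibration with fiber $P$ and vanishing cycles $\prod_j\tau_{m_j}^{L\cdot D_j}(\ell)$, where $L$ runs through $\bL$, has total space deformation equivalent to the disc cotangent bundle of $T^2$.
\item[(ii)] \textup{(Wendl \cite[Theorem 4]{Wen}.)} Every exact filling of $Y$ is symplectomorphic to a star-shaped domain in $T^*T^2$.
\item[(iii)] \textup{(Eliashberg--Polterovich \cite{EP}, Giroux--Massot \cite[\S2.2]{GM}.)} A coorientation-preserving contactomorphism of $Y$ preserves the subgroup $H_1(T^2\times\{\mathrm{pt}\})\subset H_1(Y)$. If it acts trivially on $H_1(Y)$, it is contact isotopic to the identity.
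\end{itemize}
\end{theorem}

By \eqref{eq_tensor}, the vanishing cycles in (i) form the tuple $\gamma(\bL)$.

\begin{prop}\label{prop_symplecto}
There is a symplectomorphism $\Psi:(M',d\Lambda')\to(M,d\Lambda)$ which equals the identity at infinity outside a compact set.
\end{prop}

\begin{proof}
By Theorem \ref{thm_inputs}(i), the common boundary of $W$ and $W'$ is contactomorphic to $Y$. By (ii), the domain $W'$ is symplectomorphic to a star-shaped domain. Two Liouville forms with the same differential on a compact domain are joined by a linear Liouville homotopy. So by \cite[Proposition 11.8]{CE}, there are symplectomorphisms
\[
\Phi:M\to T^*T^2,\qquad\Phi':M'\to T^*T^2
\]
which preserve the Liouville forms outside compact sets. Near infinity, $\Phi'\circ\Phi^{-1}$ is defined, and it is the homogeneous lift of a coorientation-preserving contactomorphism $g$ of $Y$.

The surface $P$ is a page of an open book on $\partial W=\partial W'$, so $H_1(P)$ surjects onto $H_1(\partial W)$. The groups $H_1(W)$ and $H_1(W')$ are the quotients of $H_1(P)$ by the spans of the vanishing cycles. These spans agree because $\gamma'$ is admissible. Hence the maps from $H_1(\partial W)$ to $H_1(W)$ and to $H_1(W')$ have the same kernel. It follows that $g_*$ preserves $H_1(\{\mathrm{pt}\}\times S^1)$.

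By Theorem \ref{thm_inputs}(iii), and because $g$ preserves orientation, we get $g_*=B\oplus\det B$ for some $B\in GL(2,\bZ)$. The cotangent lift of $B$ acts on $H_1(Y)$ in the same way. Composing $\Phi'$ with the inverse of this lift, we arrange that $g_*=\mathrm{id}$. Then $g$ is contact isotopic to the identity.

Lift this isotopy to a Hamiltonian isotopy of the complement of the zero section, and cut off its Hamiltonian near the zero section. The time-one map $\Gamma$ agrees with $\Phi'\circ\Phi^{-1}$ outside a compact set. We take $\Psi=\Phi^{-1}\circ\Gamma^{-1}\circ\Phi'$.
\end{proof}

\section{Pseudoholomorphic tori and Hurwitz equivalence}\label{sec_tori}

In this section, we assume \eqref{eq_window} and prove the following statement.

\begin{theorem}\label{thm_hurwitz}
If $X$ satisfies \eqref{N}, every admissible tuple $\gamma'$ is Hurwitz equivalent to $\gamma(\bL)$.
\end{theorem}

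We use positivity of intersections, the adjunction formula, and Gromov compactness without further comment; see \cite{MS,WenBook}. A \emph{$J$-curve} is the image of a non-constant $J$-holomorphic map from a closed connected Riemann surface. A \emph{$J$-cycle} is a finite sum of $J$-curves with positive integer coefficients.

\subsection{A partial compactification}\label{sec_V}
Put $(\pi_0,J_0)=(\pi,J)$ and $(\pi_1,J_1)=(\pi'\circ\Psi^{-1},\Psi_*J')$. These pairs agree outside a compact subset of $M$. Fill in the punctures by adding the locus $w=0$ to each end. This gives a manifold $Z\supset M$ with two genus one Lefschetz fibrations $\pi_0,\pi_1:Z\to\bC$. They have $n$ common disjoint sections $S_j$, holomorphic for both $J_0$ and $J_1$.

Very close to the $S_j$, replace the term $d(e^\sigma d\phi)$ of $d\Lambda$ by an area form on the $w$-disc. We obtain a symplectic form $\omega$ on $Z$ which tames $J_0$ and $J_1$ and is exact on $M$. Choose $\rho>1$ such that the compact set where the two pairs differ lies in
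\[
U:=\pi^{-1}(\{|z|<\rho\})\setminus\bigcup_jS_j .
\]
Write $Z_\rho:=\pi^{-1}(\{|z|\leq\rho\})$. From now on we modify the structures over $|z|>\rho$, in the same way for both pairs.

\subsubsection*{A model for the end}
Write $z=4\rho\,e^{2\pi(r+i\theta)}$ with $\theta\in\bR/\bZ$. Let $Q$ be the quotient of $\{|z|\geq\rho\}\times\bR\times\bR/\bZ$ by
\[
(z,x,y)\sim(z,x+1,y+k\theta).
\]
This is a torus bundle with sections $\{x=j/n,\ y=s_j\theta\}$. Fix $0<\delta<1/(3n)$. By \eqref{eq_window}, there is a smooth function $s:\bR\to\bR$ such that:
\begin{itemize}
\item[(i)] $s(x+1)=s(x)+k$, and $s=s_j$ near $j/n$;
\item[(ii)] $s$ is non-decreasing on $[-b/n,a/n]$, and its zero set in this interval is $[-\delta,\delta]$.
\end{itemize}
The vector field $\partial_\theta+s(x)\partial_y$ descends to $Q$ and is tangent to the sections. Its return map is $(x,y)\mapsto(x,y+s(x))$. On an annulus across which $s$ increases by one, this map is a left-handed Dehn twist. So the monodromy of $Q$ is $\varphi$. We may therefore identify $Q$ with the part of $Z$ over $|z|\geq\rho$, in such a way that $S_j=\{x=j/n,\ y=s_j\theta\}$.

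\begin{lemma}\label{lem_class}
The function $s$ can be chosen so that $\omega|_Q$ is cohomologous to $c\eta$ for some $c>0$, where $\eta:=dx\wedge(dy-s(x)\,d\theta)$.
\end{lemma}

\begin{proof}
By the Wang sequence, we can write $[\omega]=c[\eta]+c'[dy\wedge d\theta]+c''[dx\wedge d\theta]$. Here $c>0$ is the area of a fiber. The torus $\{r=0,\ x=1/2n\}$ lies in $M$, where $\omega$ is exact, so $c'=0$.

If $k\neq0$, then $dx\wedge d\theta$ is exact. Indeed, $k\,dx\wedge d\theta$ is cohomologous to $s'(x)\,dx\wedge d\theta=-d(dy-s\,d\theta)$. If $k=0$, then some $d_j$ is negative. We add to $s$ a periodic function with integral $-c''/c$ over a period, supported in $((j-1)/n,j/n)+\bZ$. This absorbs $c''$. The support is disjoint from $[-b/n,a/n]$ by \eqref{eq_window}, so (i) and (ii) still hold.
\end{proof}

\subsubsection*{The manifold $V$}
Let $R>1$, to be fixed in Proposition \ref{prop_confine}. Let $N$ be the annulus $\{|x|<3\delta\}\times\bR/\bZ$. Over $r\geq R$, discard everything outside $N$. Then add one more copy $\Theta$ of $N$ over $z=\infty$, using the coordinates $(x,y)$. The result is an open four-manifold
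\[
V=\pi^{-1}(\{r<R\})\ \cup\ \big((\{r\geq R\}\cup\{\infty\})\times N\big),
\]
with a map $\pi:V\to\bP^1$. Here $\{r<R\}$ includes $z=0$. The section $S_0$ closes up to a sphere $S\subset V$. For $j\not\equiv0\pmod n$, we still write $S_j$ for $S_j\cap V$. This is a properly embedded open disc, disjoint from $S$ and $\Theta$.

Choose a non-increasing function $\chi(r)$, equal to $1$ for $r\leq R$ and to $0$ for $r\geq R+1$. We keep $J_0$ and $J_1$ over $|z|\leq2\rho$. Over $|z|\geq3\rho$, we redefine both by
\begin{equation}\label{eq_J}
J\partial_x=\partial_y,\qquad J\partial_r=\partial_\theta+\chi(r)s(x)\partial_y .
\end{equation}
This is a product structure for $r\geq R+1$, so it extends over $\Theta$. Over $2\rho\leq|z|\leq3\rho$, we interpolate so that $\pi$ and all the sections remain holomorphic.

Near $S$, we make this interpolation integrable. The coordinates $(z,w)$ are holomorphic on the inner side, and $(z,x+iy)$ are holomorphic on the outer side. For a suitable integer $e$, there is a smooth fiber coordinate along $S$ which equals $w$ on the inner side and $z^{-e}(x+iy)$ on the outer side. We declare this coordinate to be holomorphic. A neighborhood of $S$ is then biholomorphic to a neighborhood of the zero section in $\cO_{\bP^1}(-e)$.

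Both $\pi_0$ and $\pi_1$ extend to maps $V\to\bP^1$, holomorphic for $J_0$ and $J_1$ respectively. Let $F\in H_2(V)$ be the class of a compact fiber, and put
\[
A:=F+[S].
\]

\begin{lemma}\label{lem_numbers}
We have $S^2=-1$, and $c_1(V)$ vanishes on $H_2(Z_\rho)$. Consequently
\[
A^2=c_1(A)=1,\qquad A\cdot S=0,\qquad A\cdot F=A\cdot\Theta=A\cdot S_j=1\quad(j\not\equiv0).
\]
\end{lemma}

\begin{proof}
Forget all sections except $S_0$, and compute the monodromy around a large circle in the mapping class group of the one-holed torus. With the boundary trivialized by $w$, it is a product of $n$ non-separating twists. With the boundary trivialized by $x+iy$, it is conjugate to $\tau_{m_1}^{-k}$. By the usual formula for the self-intersection of a section, the first class is the second times $\tau_\partial^{-S^2}$. Abelianizing as in Lemma \ref{lem_bordered} gives $n=-k-12S^2$. So $S^2=-1$.

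The first Chern class of a Lefschetz fibration over a disc with parallelized fiber is represented by the cocycle which assigns to each thimble the rotation number of its vanishing cycle. Every essential simple closed curve on $\Sigma$ has rotation number zero for the translation-invariant framing. So $c_1$ vanishes on $Z_\rho$. The remaining formulas follow, using $c_1([S])=2+S^2=1$.
\end{proof}

Let $\cJ$ be the space of almost complex structures on $V$ which are $\omega$-tame on $U$ and agree with $J_0$ to infinite order at every point of $V\setminus U$. It is path-connected and contains $J_0$ and $J_1$. The surfaces $S$, $S_j$, $\Theta$, and the fibers over $|z|\geq\rho$ are holomorphic for every $J\in\cJ$.

\begin{lemma}\label{lem_Omega}
There is a closed two-form $\Omega$ on $V$ with the following properties:
\begin{itemize}
\item[(i)] $\Omega(v,Jv)\geq0$ for all tangent vectors $v$ and all $J\in\cJ$;
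\item[(ii)] $\Omega=c\eta$ over $0\leq r\leq R$;
\item[(iii)] $\Omega(A)$ does not depend on $R$.
\end{itemize}
Moreover, a single symplectic form on $V$ tames every $J\in\cJ$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_class}, we have $c\eta-\omega=d\alpha$ on $Q$. Start with $\omega+d(\beta\alpha)$, where $\beta(|z|)\in[0,1]$ vanishes for $|z|\leq2\rho$ and equals $1$ for $|z|\geq3\rho$. This form is positive on the fibers of $Q$. Add the pullback of a non-negative two-form supported in $\rho<|z|<4\rho$, large enough that the sum tames $J_0$ over $2\rho\leq|z|\leq3\rho$. These choices do not involve $R$.

Put $H(x)=\int_0^xs$, which is non-negative on $N$. Over $r\geq R$, replace $\eta$ by
\[
dx\wedge dy-d(\chi H\,d\theta)=dx\wedge(dy-\chi s\,d\theta)-\chi'H\,dr\wedge d\theta .
\]
This form extends over $\Theta$, and both terms on the right are non-negative on complex lines for \eqref{eq_J}. This defines $\Omega$ and proves (i) and (ii). Property (iii) holds because $\Omega$ vanishes on $S\cap\{r\geq0\}$.

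For the last assertion, add to $\Omega$ the pullback of a two-form on $\bP^1$ which vanishes on $|z|\leq\rho$ and is positive elsewhere.
\end{proof}

\subsection{Barriers}
Let $J\in\cJ$, and let $C$ be a $J$-curve. Its \emph{degree} $C\cdot F$ is the degree of $\pi|_C$. Since $\pi$ is holomorphic over $|z|>\rho$, the degree is non-negative. A curve of degree zero is either a compact fiber over $|z|>\rho$ or is contained in $Z_\rho$. A curve of degree one is the graph of a section over $\{|z|>\rho\}\cup\{\infty\}$.

As $A\cdot F=1$, a $J$-cycle of class $A$ has exactly one component of positive degree. This component has degree one and multiplicity one, and we call it the \emph{horizontal} component.

\begin{prop}\label{prop_confine}
If $R$ is large enough, then for every $J\in\cJ$, the horizontal component of every $J$-cycle of class $A$ lies in the compact set
\[
\cK:=\pi^{-1}(\{r\leq R-1\})\ \cup\ \{R-1\leq r\leq\infty,\ |x|\leq2\delta\}.
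\]
\end{prop}

\begin{proof}
By the properties of $s$, there is $\varepsilon>0$ such that
\begin{equation}\label{eq_eps}
|s(x)|\leq\varepsilon\quad\Longrightarrow\quad|x|\leq2\delta-\varepsilon,\ \text{ or }\ x>\tfrac an+\varepsilon,\ \text{ or }\ x<-\tfrac bn-\varepsilon .
\end{equation}
Using Lemma \ref{lem_Omega}(iii), choose $R>1+\Omega(A)/(c\varepsilon^2)$.

Let $C$ be a horizontal component. The other components of the cycle have non-negative $\Omega$-area, and they meet $S_a$ and $S_{-b}$ non-negatively. Since $0<a,b<n$, Lemma \ref{lem_numbers} gives
\begin{equation}\label{eq_bounds}
\Omega(C)\leq\Omega(A),\qquad C\cdot S_a\leq1,\qquad C\cdot S_{-b}\leq1 .
\end{equation}

Over the disc $\{r\geq0\}\cup\{\infty\}$, the curve $C$ is a graph. Its part over $r\geq R$ lies in $N$, so the graph lifts to a map $(x,y)$ from this disc to $\bR\times\bR/\bZ$, with $|x|<3\delta$ for $r\geq R$. As the domain is a disc, $y$ has degree zero on every circle $r=\mathrm{const}$. By \eqref{eq_J}, the condition that $C$ is holomorphic reads
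\begin{equation}\label{eq_floer}
x_r=y_\theta-\chi(r)s(x),\qquad y_r=-x_\theta .
\end{equation}

\emph{Step 1: a circle on which $x$ is almost constant.}
For $0\leq r\leq R$, equation \eqref{eq_floer} shows that $\eta$ restricts to $(x_r^2+y_r^2)\,dr\wedge d\theta$ on $C$. By Lemma \ref{lem_Omega} and \eqref{eq_bounds}, the integral of this form is at most $\Omega(A)/c$. So there is $r_*\in[0,R-1]$ with
\[
\int_{r=r_*}(x_r^2+y_r^2)\,d\theta\leq\varepsilon^2 .
\]
On this circle, \eqref{eq_floer} and $\int y_\theta\,d\theta=0$ give
\[
\int|x_\theta|\,d\theta\leq\varepsilon,\qquad\Big|\int s(x)\,d\theta\Big|=\Big|\int x_r\,d\theta\Big|\leq\varepsilon .
\]
Thus $x$ varies by at most $\varepsilon$ along the circle, and $|s(x)|\leq\varepsilon$ at some point of it. By \eqref{eq_eps}, one of the following holds on the whole circle: $|x|\leq2\delta$, or $x>a/n$, or $x<-b/n$.

\emph{Step 2: the last two cases do not occur.}
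Suppose that $x>a/n$ for $r=r_*$. Consider the map
\[
[r_*,R]\times\bR/\bZ\longrightarrow\bR\times\bR/\bZ,\qquad(r,\theta)\longmapsto\big(x-\tfrac an,\ y-s_a\theta\big).
\]
Its first component is positive for $r=r_*$ and negative for $r=R$. Its second component has degree $-s_a$ on each boundary circle. Hence the map has degree $s_a$ over the point $(0,0)$. Every preimage of $(0,0)$ is an intersection point of $C$ with $S_a$, and the local degree there is the intersection multiplicity. By positivity of intersections, $C\cdot S_a\geq s_a\geq2$. This contradicts \eqref{eq_bounds}. In the same way, the case $x<-b/n$ would give $C\cdot S_{-b}\geq-s_{-b}\geq2$.

\emph{Step 3: the maximum principle.}
We now know that $|x|\leq2\delta$ for $r=r_*$. Eliminating $y$ from \eqref{eq_floer} gives
\[
x_{rr}+x_{\theta\theta}+\chi(r)s'(x)\,x_r=-\chi'(r)s(x).
\]
The right side vanishes for $r\leq R$. For $r\geq R$ we have $|x|<3\delta$, so the right side is non-negative where $x>0$ and non-positive where $x<0$. Near $z=\infty$, the function $x$ is harmonic. The maximum principle on the disc $\{r\geq r_*\}\cup\{\infty\}$, applied to $x$ and to $-x$ on the sets where they are positive, gives $|x|\leq2\delta$ on this disc. Hence $C\subset\cK$.
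\end{proof}

We fix such an $R$ from now on.

\subsection{Cycles of class $A$}
Call $J\in\cJ$ \emph{regular} if $Z_\rho$ contains no embedded $J$-holomorphic sphere, and every rational $J$-curve of class $A$ or $F$ is immersed.

\begin{lemma}\label{lem_path}
There is a path $(J_t)_{t\in[0,1]}$ of regular elements of $\cJ$ from $J_0$ to $J_1$.
\end{lemma}

\begin{proof}
For $i=0,1$, the map $\pi_i$ is $J_i$-holomorphic. So a $J_i$-curve of degree zero is a fiber of $\pi_i$, which is a torus or a sphere with one node. A $J_i$-curve of degree one is a section, and therefore an embedded sphere. By adjunction, its class is not $A$. Hence $J_0$ and $J_1$ are regular.

Take a generic path between them in $\cJ$. Simple holomorphic spheres of class $B$ have real index $2c_1(B)-2$, and requiring a critical point lowers the index by two. The corresponding parametrized moduli spaces over $0<t<1$ are cut out transversally, provided that the spheres meet $U$ and the critical point lies in $U$ \cite[\S2.1]{WenBook}.

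A sphere in $Z_\rho$ meets $U$, and it has index $-2$ by Lemma \ref{lem_numbers}. So none occurs for $0<t<1$. In particular, there is no rational curve of class $F$ for these $t$. A curve of class $A$ is disjoint from $S$. It has intersection number one with each of the other sections and with each fiber over $|z|\geq\rho$. So its singular points lie in $U$. Spheres of class $A$ with a critical point have index $-2$, and therefore do not occur either.
\end{proof}

\begin{lemma}\label{lem_cycles}
Let $J\in\cJ$ be regular. Every connected $J$-cycle of class $A$ has one of the following forms:
\begin{itemize}
\item[(i)] a $J$-curve $C$ disjoint from $S$;
\item[(ii)] $S+C$, where $C$ is a $J$-curve of class $F$ meeting $S$ transversally at one smooth point.
\end{itemize}
In both cases, $C$ is an embedded torus or an immersed sphere with one transverse double point.
\end{lemma}

\begin{proof}
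Write the cycle as $C_h+B$, where $C_h$ is the horizontal component. Every component $B_i$ of $B$ has $c_1(B_i)=0$ and is not an embedded sphere. So $B_i^2\geq0$ by adjunction, and hence $B^2\geq0$.

Suppose that $C_h\neq S$. From $A\cdot S=0$ we get $C_h\cdot S=0$, so $C_h\cdot A=1$. Then
\[
0\leq B^2=(A-C_h)^2=C_h^2-1,\qquad0\leq C_h\cdot B=1-C_h^2 .
\]
It follows that $C_h\cdot B=0$. As the cycle is connected, $B=0$, which is case (i).

Suppose that $C_h=S$. Then $B$ has class $F$. Since $B^2=0$ and every $B_i^2\geq0$, distinct components of $B$ are disjoint. By connectedness, each of them meets $S$. Since $B\cdot S=1$, we are in case (ii).

In both cases $C^2=c_1(C)$, so $C$ has arithmetic genus one. The last assertion now follows from adjunction and regularity.
\end{proof}

\subsection{The moduli space}
Contract $S$ to a smooth point $o$, using the complex structure $J_0$ near $S$. Denote the resulting manifold by $\overline V$, and the images of $A$ and $\Theta$ by $\overline A$ and $\overline\Theta$.

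Every $J\in\cJ$ agrees with $J_0$ to infinite order along $S$. So it descends to a smooth structure on $\overline V$, which agrees with $J_0$ to infinite order at $o$. A $J$-holomorphic map to $\overline V$ then has a holomorphic Taylor series at each point mapped to $o$. It follows that a non-constant map lifts smoothly to $V$, and total transforms of $J$-cycles are defined as in complex geometry.

By Lemma \ref{lem_cycles}, for regular $J$, every connected $J$-cycle of class $\overline A$ is a single curve of multiplicity one. It is an embedded torus or a sphere with one node, and $\overline A^2=c_1(\overline A)=1$. We use the following special case of Sikorav's gluing theorem.

\begin{theorem}[Sikorav {\cite[Corollary 1]{Sik}}]\label{thm_sikorav}
Let $C$ be an irreducible $J$-curve in an almost complex four-manifold, with $C^2=c_1(C)=1$. Assume that $C$ is an embedded torus or a sphere with one transverse double point. Consider the space of pairs consisting of an almost complex structure and a genus one stable holomorphic map of class $[C]$. Near $(J,C)$, this space is homeomorphic to the product of a neighborhood of $J$ with a disc in $\bC$, compatibly with the projection to the space of almost complex structures. If $C$ is nodal, the maps with nodal domain correspond to the center of the disc.
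\end{theorem}

Fix a path $J_t$ as in Lemma \ref{lem_path}, and extend it by constants to all $t\in\bR$. Let $\widetilde\cM$ be the space of pairs $(t,C)$, where $C\subset\overline V$ is a $J_t$-curve of class $\overline A$. We view $C$ as a stable map of genus one with irreducible domain. By Theorem \ref{thm_sikorav}, $\widetilde\cM\to\bR$ is a topological submersion with two-dimensional fibers.

For every $t$, the compact fibers $F_z:=\pi^{-1}(z)$ with $|z|>\rho$ map to such curves. By invariance of domain, $(t,z)\mapsto(t,F_z)$ is an open embedding into $\widetilde\cM$. Let $\cM$ be obtained from $\widetilde\cM$ by restricting to $t\in[0,1]$ and deleting the fibers $F_z$ with $|z|>4\rho$. Each slice $\cM_t$ is a surface whose boundary is the circle $\{F_z:|z|=4\rho\}$.

\begin{prop}\label{prop_compact}
The space $\cM$ is compact.
\end{prop}

\begin{proof}
Consider a sequence in $\cM$. The horizontal components of the total transforms lie in $\cK$ by Proposition \ref{prop_confine}. Their other components lie over $|z|\leq4\rho$, so they are also in $\cK$. The areas are bounded by Lemma \ref{lem_Omega}. Since the contraction is Lipschitz on $\cK$, the curves in $\overline V$ lie in a compact set and have bounded area.

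A subsequence therefore converges to a genus one stable $J_t$-holomorphic map of class $\overline A$. By Lemma \ref{lem_cycles}, it has a single non-constant component, which is an immersion of degree one onto its image. Suppose that it also has constant components. A connected constant subcurve of arithmetic genus zero would be attached at three or more points by stability, and the total genus would be at least two. So the non-constant component is a sphere, attached at one point $p$ to a constant subcurve of arithmetic genus one.

Choose a small disc around $p$ in the sphere, which is embedded in a coordinate ball. On the approximating curves, this disc and the constant subcurve correspond to a piece of arithmetic genus one. This piece maps into the ball, and near its boundary it is $C^1$-close to the disc. By the relative adjunction formula, the Euler characteristic of the normalization of a piece, minus twice its number of double points, depends only on these boundary data. This number is $1$ for the embedded disc. It is at most $-1$ for a piece of arithmetic genus one, which is a contradiction.

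So the limit has irreducible domain and belongs to $\widetilde\cM$. It lies in $\cM$ because the deleted set is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hurwitz}]
Let $\Delta\subset\cM$ be the locus of nodal curves. By Theorem \ref{thm_sikorav} and Proposition \ref{prop_compact}, the map $(\cM,\Delta)\to[0,1]$ is a proper topological submersion of pairs. Hence it is a trivial bundle of pairs \cite[\S6]{Sie}. We choose the trivialization to extend the given one on the boundary circles.

By the first paragraph of the proof of Lemma \ref{lem_path}, the points of $\cM_i$ for $i=0,1$ are exactly the fibers of $\pi_i$ over $|z|\leq4\rho$. So the trivialization gives a homeomorphism $f$ of this disc, equal to the identity on the boundary. It sends the critical values of $\pi_0$ to those of $\pi_1$.

Over $\cM\setminus\Delta$, the curves form a bundle of tori. The holomorphic surfaces $\overline\Theta,S_1,\dots,S_{n-1}$ are pairwise disjoint in $\overline V$, and each has intersection number one with $\overline A$. So each meets every torus transversally in one point, and we obtain $n$ disjoint sections of the bundle. On a fiber of $\pi_0$ or $\pi_1$, the point on $\overline\Theta$ is $o$, which corresponds to the point on $S_0$. Thus, for $t=0,1$, the marked points are the original punctures.

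The bundle of marked tori is constant over $[0,1]\times\{F_{4\rho}\}$. We identify the marked fiber $F_{4\rho}$ with $(\Sigma,\{q_j\})$ by the radial trivialization, which is the same for $M$ and $M'$. We get a monodromy homomorphism from the fundamental group of $\cM\setminus\Delta$ to $\PMod(\Sigma^\circ)$. At $t=0$ and $t=1$, it restricts to the monodromies of $M$ and of $M'$. Therefore $f$ intertwines these two monodromies.

Take a distinguished system of loops for $M$ with monodromies $\tau_{\gamma_1},\dots,\tau_{\gamma_n}$. Its image under $f$ is a distinguished system for $M'$ with the same monodromies. Another distinguished system for $M'$ has monodromies $\tau_{\gamma'_1},\dots,\tau_{\gamma'_n}$. Any two distinguished systems are related by Hurwitz moves, and a Dehn twist determines its curve. So $\gamma'$ is Hurwitz equivalent to $\gamma$.
\end{proof}

\section{Classification of full exceptional collections}\label{sec_final}

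In this section, we combine the results of \S\ref{sec_curves} and \S\ref{sec_tori}, and then check \eqref{N} for the surfaces listed in the introduction.

\subsection{Transitivity}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\bE$ be a full exceptional collection on $X$. By Proposition \ref{prop_admissible}, the tuple $\gamma(\bE)$ is admissible. By Theorem \ref{thm_hurwitz}, a sequence of Hurwitz moves and their inverses takes it to $\gamma(\bL)$. By Proposition \ref{prop_admissible} again, the corresponding mutations take $\bE$ to a collection $\bE'$ with $\gamma(\bE')=\gamma(\bL)$. By Lemma \ref{lem_line}, each object of $\bE'$ is a shift of the corresponding line bundle of $\bL$. So every full exceptional collection is related to $\bL$ by mutations and shifts.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor_main}]
(ii) The two neighbors of $(1,0)$ in the fan are $(0,1)$ and a vector $(-e,-1)$ with $e\geq0$. So the boundary curve of the ray $(1,0)$ has self-intersection $e\geq0$, and is nef. The same holds for the ray $(0,1)$, and the two curves meet.

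(iii) The fan of $\bP(1,u,v)$ has rays through $(1,0)$, $(0,1)$ and $(-u,-v)$. In the minimal resolution, the second neighbor of $(1,0)$ is $(-\lfloor u/v\rfloor,-1)$, and the second neighbor of $(0,1)$ is $(-1,-\lfloor v/u\rfloor)$. So we are in case (ii).

(i) The plane is covered by (ii). Any other surface in (i) is obtained from a Hirzebruch surface by at most three toric blow-ups. Its boundary consists of two sections and two fibers of the ruling. One of the fibers, say $C$, has at most two components. It is therefore reduced, and so is a nef chain. If one of the sections has non-negative self-intersection, then \eqref{N} holds for $C$ and this section.

Otherwise, both sections are negative. The sum of their self-intersections is minus the number of blow-ups centered on them. So at least two blow-ups are centered on the sections, and one section $C'$ has self-intersection $-1$. Up to reversal, the self-intersections in the other fiber form one of the sequences
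\begin{gather*}
(0),\quad(-1,-1),\quad(-1,-2,-1),\quad(-2,-1,-2),\\
(-1,-2,-2,-1),\quad(-2,-1,-3,-1),\quad(-3,-1,-2,-2).
\end{gather*}
The last sequence uses all three blow-ups, and only one of them is centered on a section. So it does not occur here. Each of the other sequences, read from either end, starts with some number of entries $-2$ followed by an entry at least $-1$. The corresponding curves, together with $C'$, form a nef chain. This chain meets $C$ and has no component in common with it.
\end{proof}

\begin{remark}\label{rem_limit}
Proposition \ref{prop_admissible}, Lemma \ref{lem_line} and Proposition \ref{prop_symplecto} hold for every smooth projective toric surface. The Bondal--Polishchuk conjecture for all toric surfaces would therefore follow from Theorem \ref{thm_hurwitz} without the hypothesis \eqref{N}. We do not know whether that statement is true.

Our proof uses \eqref{N} in two ways. The inequalities $s_{-1}<0<s_1$ keep $\Theta$ disjoint from the sections $S_j$, so that marked points cannot collide. The monotonicity in \eqref{eq_window}, together with $s_a\geq2$ and $s_{-b}\leq-2$, places a barrier between $[-\delta,\delta]$ and every other zero of $s$. Condition \eqref{N} first fails in Picard rank six, for instance for the surface whose boundary self-intersections alternate between $-1$ and $-2$.
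\end{remark}

\end{document}
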